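\documentclass[square]{ws-procs975x65}
\usepackage{amsmath,amssymb}
\begin{document}

\title{HALPERN'S THEORY AND THE TORSION-FREE VACUA\\OF QUADRATIC GAUGE GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion-free vacuum fields of quadratic Poincar\'e gauge gravity are known to be Einstein spaces, except at three values of a coupling. We classify them locally at all values, with no assumption of symmetry. Halpern's de~Sitter theory of gravitation and spin proves to be one of the exceptions, and the classification leaves just two possibilities for the gyroscope precession in its torsion-free version.
\end{abstract}

\bodymatter

\section*{Halpern's Equations}

Leopold Halpern spent three decades on a theory in which particles with and without spin obey a single principle of inertia, modelled on the de~Sitter group \cite{H1,H2}. Overduin and Plendl \cite{OP} record that he died in 2006 without having obtained a definite precession for the gyroscopes of Gravity Probe~B. We take up this question for the version of the theory without torsion. It leads to a classification problem shared by a large class of gauge theories of gravitation.

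The de~Sitter group is an Einstein space, and is also the bundle of Lorentz frames over a de~Sitter universe of radius $L$. Halpern replaced it by the frame bundle of a general spacetime, with connection $\omega$ and Kaluza-Klein metric $g+\frac12L^2\omega_{ab}\omega^{ab}$, and kept the cosmological constant of the group. (We use the signature $-+++$. The anti-de~Sitter case is included by taking $L^2<0$.) If $F_{abcd}$ is the curvature of $\omega$, the scalar curvature of the bundle is $R+6/L^2-\frac18L^2F_{abcd}F^{abcd}$. On the group it equals $15/L^2$, so the ten-dimensional cosmological constant is $6/L^2$. With the metric of the fibres held fixed, the Lagrangian is therefore $R-6/L^2-\frac18L^2F_{abcd}F^{abcd}$. Varying $\omega$ and $g$, and then setting the torsion to zero, gives what we call Halpern's equations:
\begin{gather}
\nabla^aR_{abcd}=0,\label{yang}\\
R_{ab}-\tfrac12Rg_{ab}+\frac{3}{L^2}g_{ab}
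=\frac{L^2}{4}\Big(R_{acde}R_b{}^{cde}-\tfrac14g_{ab}R_{cdef}R^{cdef}\Big).\label{halp}
\end{gather}

Let $C_{abcd}$ be the Weyl tensor and $S_{ab}$ the trace-free Ricci tensor. By the Lanczos identity, the bracket in (\ref{halp}) equals $2C_{acbd}S^{cd}+\frac13RS_{ab}$. The trace of (\ref{halp}) gives $R=12/L^2$, and the terms linear in $S_{ab}$ then cancel. Halpern's equations are thus the case $\xi=0$, $R=12/L^2$ of the system
\begin{equation}
R=\mbox{const},\qquad \nabla_{[a}S_{b]c}=0,\qquad C_{acbd}S^{cd}=\xi S_{ab},\label{sys}
\end{equation}
where $\xi$ is a real constant.

The same system governs the torsion-free vacua of the general quadratic Poincar\'e gauge theory with a Hilbert-Einstein term, parity-odd couplings included, apart from a trivial case in which the equation for $\nabla S$ drops out \cite{O1}. Debney, Fairchild and Siklos \cite{DFS} showed that only Einstein spaces solve it when $R=0$ and $\xi\ne0$. Obukhov, Ponomariev and Zhytnikov \cite{OPZ} extended this to all cases except
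\begin{equation}
\xi=0,\qquad \xi=R/3,\qquad \xi=-R/6 .\label{exc}
\end{equation}
Later accounts state this theorem and note that other solutions exist at the exceptional values \cite{O1,O2}, but we know of no complete list of them.

The exceptions include two natural theories. Halpern's is the first. The pure Yang-Mills action, for which the bracket in (\ref{halp}) must vanish, has $\xi=-R/6$. Fairchild's uniqueness claim for that action was withdrawn \cite{F}, and Vassiliev's theorem for generic quadratic actions excludes it \cite{V}. Spherical torsion-free solutions of a related model were found by Baekler and Yasskin \cite{BY}. We give the general solution of (\ref{sys}) for every $R$ and $\xi$.

\section*{The Vacuum Solutions}

We use the Newman-Penrose formalism of Ref.~\cite{ES}, Chapter~7, with $k\cdot l=-1$ and $m\cdot\bar m=1$. The derivatives along $k,l,m$ are $D,\Delta,\delta$. On a quantity of spin weight $j$ we put $\eth=\delta+j(\bar\alpha-\beta)$ and $\eth'=\bar\delta-j(\alpha-\bar\beta)$.

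Call a spacetime of constant $R$ a \emph{wave space} if it has a null gradient $k_a=-\nabla_au$ such that
\[
\kappa=\sigma=\rho=0,\qquad \Phi_{01}=\Phi_{02}=0,\qquad \Psi_2=\xi/2,\qquad \Phi_{11}=\Phi_{11}(u).
\]
It belongs to Kundt's class. We shall see that its wave surfaces have constant curvature $K(u)=2\Phi_{11}+R/12-\xi$, so that their metric can be written
\[
2\,d\zeta\,d\bar\zeta/p^2,\qquad p=1+\tfrac12K\zeta\bar\zeta .
\]
We shall also see that there is a positive function $q$, unique up to a factor depending on $u$, with $Dq=0$ and $\delta q=-\tau q$. Let $\nabla_\perp^2$ be the Laplacian of the wave surfaces. For a function $F(u,\zeta)$ holomorphic in $\zeta$, put
\begin{equation}
U_F=F_\zeta+\overline{F_\zeta}-K(\bar\zeta F+\zeta\bar F)/p .\label{UF}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $g$ be a smooth Lorentzian metric in four dimensions satisfying (\ref{sys}). Near each point of an open dense set, $g$ belongs to one of the following families.}

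\smallskip\noindent(E) \emph{Einstein spaces, for any $\xi$.}

\smallskip\noindent(O) \emph{Conformally flat spaces of constant $R$, for $\xi=0$.}

\smallskip\noindent(P) \emph{Products of two surfaces of unequal constant curvatures, for $\xi=R/3$.}

\smallskip\noindent(A) \emph{For $\xi=0$ or $\xi=-R/6$, the metrics $g_0+2qU\,du^2$, where $g_0$ is an Einstein wave space, $DU=0$, and $(\nabla_\perp^2+R/6+\xi)U$ depends on $u$ alone.}

\smallskip\noindent(B) \emph{For $\xi=0$, the metrics $g_0+2qU_F\,du^2$, where $F$ is arbitrary and $g_0$ is a conformally flat wave space. These $g_0$ are exactly the metrics induced on}
\begin{equation}
X\cdot X=0,\qquad N(u)\cdot X=0,\qquad I(u)\cdot X=1\qquad(X\in\mathbb R^{4,2},\ N'\cdot X>0)\label{cone}
\end{equation}
\emph{by two curves with $N\cdot N=N\cdot I=0$ such that, for each $u$, either}
\begin{equation}
N'\cdot I=0,\ \ I\cdot I=-R/12,\qquad\mbox{\emph{or}}\qquad R=0,\ \ I\in{\rm span}(N,N').\label{alt}
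\end{equation}
\emph{Here $q=N'\cdot X$ and $K=-I\cdot I$.}

\smallskip\noindent\emph{Conversely, every member of these families satisfies (\ref{sys}).}

\medskip
The families overlap. The backgrounds in (A) are familiar solutions of general relativity: the Kundt waves of types III, N and O when $\xi=0$ \cite{ORR,GDP}, and the Einstein spaces with a recurrent null vector, such as Nariai's, when $\xi=-R/6\ne0$ \cite{Le}. The proof does not use their explicit form.

\section*{Proof of the Theorem}

\textbf{1. Waves on a wave space.} Take coordinates $(u,v,x^1,x^2)$ with $k=\partial_v$. Since $\sigma=\rho=0$, the metric of the surfaces $u,v=\mbox{const}$ is independent of $v$. Choose $m$ tangent to them with $[D,\delta]=0$. The commutator relations, together with $\Delta u=1$, give
\[
\epsilon=0,\qquad \tau=\bar\pi=\bar\alpha+\beta .
\]
Put $c=\xi/2+R/12$. The Ricci identities now give $\Psi_0=\Psi_1=\Phi_{00}=0$, $D\tau=D\alpha=D\beta=0$, and
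\begin{equation}
\eth\tau=\tau^2,\qquad \eth'\tau=\tau\bar\tau+c,\qquad D\lambda=2\bar\tau^2,\qquad D\mu=2(\tau\bar\tau+c).\label{ric}
\end{equation}
The real part of the identity for $\delta\alpha-\bar\delta\beta$ gives the stated value of $K$. Since $\eth'\tau$ is real, $\tau$ defines a closed one-form on each wave surface, and so $q$ exists locally. By (\ref{ric}),
\begin{equation}
\eth'^2q=0,\qquad \eth\eth'q=-cq .\label{q}
\end{equation}

Now replace $g$ by $g+2V\,du^2$, where $V$ is real and $DV=0$. This replaces $l$ by $l+Vk$. The commutators show that the only spin coefficient to change is $\nu$, which becomes $\nu-\eth'V$. Among the coefficients on which $\Delta$ acts in the Ricci identities, only $\lambda$ and $\mu$ depend on $v$. Moreover $D\nu$ is unchanged, and $\nu$ is multiplied by $\kappa$, $\sigma$, $\rho$ or $\epsilon$ wherever else it occurs, except in
\[
\Psi_4=\eth'\nu+2\bar\tau\nu-\Delta\lambda+\cdots,\qquad
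\Phi_{22}=\eth\nu+\tau\nu+\bar\tau\bar\nu-\Delta\mu+\cdots,
\]
where the dots stand for unchanged terms. Thus only $\Psi_4$ and $\Phi_{22}$ change. By (\ref{ric}), they decrease respectively by
\[
\eth'^2V+2\bar\tau\eth'V+2\bar\tau^2V,\qquad
\eth\eth'V+\tau\eth'V+\bar\tau\eth V+2(\tau\bar\tau+c)V .
\]
Setting $V=qU$ and using (\ref{q}), we obtain
\begin{equation}
\Psi_4\to\Psi_4-q\,\eth'^2U,\qquad
\Phi_{22}\to\Phi_{22}-q\big(\tfrac12\nabla_\perp^2+c\big)U .\label{ks}
\end{equation}
The new metric is a wave space with the same $R$, $K$ and $q$.

\medskip\noindent\textbf{2. Algebraic reduction.} The first two equations in (\ref{sys}) say that $T=\nabla S$ is totally symmetric and trace-free. They imply $\nabla^aC_{abcd}=0$, so the Weyl components obey the vacuum form of the Bianchi identities. Differentiating $\nabla_{[a}S_{b]c}=0$ and antisymmetrizing gives ${}^*C_{acbd}S^{cd}=0$. With the last equation in (\ref{sys}), this is equivalent to
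\begin{equation}
\Psi_{AB}{}^{CD}\,\Phi_{CDA'B'}=\tfrac12\xi\,\Phi_{ABA'B'} .\label{eig}
\end{equation}
Regard $\Psi$ as a trace-free symmetric operator on the three-dimensional space of symmetric spinors, and $\Phi$ as a Hermitian matrix. Then (\ref{eig}) says that the range of $\Phi$ lies in the eigenspace of $\Psi$ with eigenvalue $\xi/2$.

We work on the open dense set where the Petrov type, the rank of $\Phi$ and, in rank one, the null or non-null character of its range are locally constant. If $S=0$ we have (E). If $S\neq0$ and $C=0$, then $\xi=0$ and we have (O). Both families clearly solve (\ref{sys}).

Otherwise the eigenspace has dimension one or two. In dimension two, $\Psi-\xi/2$ is the tensor square of a single vector. If that vector is non-null, the type is D with $\Psi_2=\xi/2\ne0$. If it is null, the type is N and $\xi=0$.

The first alternative cannot occur. With $\Psi_2$ a nonzero constant, the Bianchi identities in a principal tetrad force $\kappa,\sigma,\rho,\tau,\nu,\lambda,\mu,\pi$ to vanish. The Ricci identities then give $\Phi_{00}=\Phi_{02}=\Phi_{22}=0$. But the eigenspace is spanned by $o_Ao_B$ and $\iota_A\iota_B$, so these are the only components that (\ref{eig}) allows.

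Three cases remain: rank one and non-null, rank one and null, and rank two with type N.

\medskip\noindent\textbf{3. Rank one, non-null.} Here $S$ has eigenvalues $s$ and $-s$ on a spacelike plane and its orthogonal complement. If $Y,Y'$ lie in the same plane, then
\[
T(Z,Y,Y')=\pm Z(s)\,g(Y,Y').
\]
Taking $Z$ in that plane too, the symmetry of $T$ gives $Z(s)Y=Y(s)Z$. Hence $ds$ vanishes on both planes. Of any three eigenvectors, two lie in the same plane, so $T=0$.

The planes are therefore parallel, and $g$ is locally a product. Its factors have constant curvature because $R$ and $s$ are constant. For any such product $\Psi_2=-R/12$, and the range of $\Phi$ is spanned by $o_{(A}\iota_{B)}$, which has eigenvalue $-2\Psi_2$. So (\ref{sys}) holds exactly when $\xi=R/3$. This is (P).

\medskip\noindent\textbf{4. Rank one, null.} Here $S=2\Phi_{22}\,k\otimes k$, and (\ref{eig}) is equivalent to $\Psi_0=\Psi_1=0$, $\Psi_2=\xi/2$. From now on $Y,Y'$ denote vectors orthogonal to $k$, and $B(Z,Y)=g(\nabla_Zk,Y)$. Thus $\kappa,\sigma,\rho,\tau$ are the values of $-B$ on $(k,m)$, $(m,m)$, $(\bar m,m)$, $(l,m)$. We have
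\[
T(Z,Y,Y')=0,\qquad T(Z,Y,l)=-2\Phi_{22}B(Z,Y).
\]
Symmetry of $T$ gives $B(Y',Y)=0$, that is, $\kappa=\sigma=\rho=0$. We may then rescale $k$ to a gradient, which makes $B$ symmetric and $g$ a wave space.

The only remaining symmetry condition is $T(Y,l,l)=T(l,Y,l)$. It reads $Y(\Phi_{22})=\Phi_{22}B(l,Y)$, or equivalently
\begin{equation}
\Phi_{22}=f(u)\,q .\label{fq}
\end{equation}
If $\xi\ne0$, the Bianchi identity $\delta\Psi_2=3\tau\Psi_2$ gives $\tau=0$. Then (\ref{ric}) gives $c=0$, so $\xi=-R/6$.

The equation $(\frac12\nabla_\perp^2+c)U=f(u)$ has the solution
\[
U=f/c\ \ (c\ne0),\qquad U=f\zeta\bar\zeta\ \ (c=K=0),\qquad U=(2f/K)\ln p\ \ (c=0\ne K).
\]
By (\ref{ks}), $g_0=g+2qU\,du^2$ is an Einstein wave space. Reversing the sign of $U$ puts $g$ in family (A). Conversely, (\ref{ks}) shows that each member of (A) has only the component $\Phi_{22}$ and obeys (\ref{fq}). It therefore satisfies (\ref{sys}).

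\medskip\noindent\textbf{5. Rank two, type N.} Let $k$ be the principal null direction. The Bianchi identities give $\kappa=\sigma=0$, and (\ref{eig}) is equivalent to $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$. Hence
\begin{equation}
S=s\,g+k\otimes w+w\otimes k,\qquad s=2\Phi_{11},\qquad w(k)=-2s,\label{S}
\end{equation}
for some one-form $w$. Because the rank is two, $s$ and $w(m)=-2\Phi_{12}$ do not vanish together. Differentiation gives
\[
T(Z,Y,Y')=Z(s)\,g(Y,Y')+B(Z,Y)\,w(Y')+B(Z,Y')\,w(Y).
\]
Since $T$ is symmetric and trace-free,
\begin{gather*}
T(k,m,\bar m)=T(\bar m,m,k)=T(l,k,k)=0,\\
T(l,m,k)=T(\bar m,m,m)=T(m,m,\bar m).
\end{gather*}
Written out, these are
\[
Ds=2s\rho=0,\qquad 2s\tau=-2\rho\,w(m)=\delta s-\bar\rho\,w(m).
\]
Where $s\ne0$ the first line gives $\rho=0$. Where $s=0$ the second does. It follows that $\delta s=0$, so $g$ is again a wave space.

For a wave space with $\Psi_2=\Psi_3=0$, the condition $\nabla^aC_{abcd}=0$ consists of
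\[
D\Psi_4=0,\qquad \delta\Psi_4=(\tau-4\beta)\Psi_4 .
\]
As $\tau=\bar\alpha+\beta$, the second equation is $\eth(\Psi_4/q)=0$. Choose $\bar\delta=p\,\partial_\zeta$, so that $\alpha-\bar\beta=p_\zeta$. On spin weight $-2$ one then has $\eth\eta=p^3\partial_{\bar\zeta}(\eta/p^2)$. The two equations therefore hold exactly when
\begin{equation}
\Psi_4=q\,p^2F_{\zeta\zeta\zeta}\label{hol}
\end{equation}
for some $F(u,\zeta)$ holomorphic in $\zeta$.

On functions, $\eth'^2U=p\,\partial_\zeta^2(pU)$, and (\ref{UF}) gives $\eth'^2U_F=p^2F_{\zeta\zeta\zeta}$. By (\ref{ks}), $g_0=g+2qU_F\,du^2$ is a conformally flat wave space. Reversing the sign of $F$ gives the form (B). Conversely, every metric of that form obeys (\ref{eig}) and (\ref{hol}), with $-F$ in place of $F$. Its Weyl tensor is divergence-free and $R$ is constant, so it satisfies (\ref{sys}).

\medskip\noindent\textbf{6. The conformally flat backgrounds.} Any conformally flat metric is locally induced on a section $X$ of the null cone of $\mathbb R^{4,2}$. Let $\hat X$ be the null normal with $X\cdot\hat X=1$. The Gauss-Weingarten equations are
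\begin{equation}
\nabla_a\nabla_bX=-P_{ab}X-g_{ab}\hat X,\qquad \nabla_a\hat X=P_a{}^b\nabla_bX,\label{gw}
\end{equation}
where $P=\frac12S+\frac1{24}Rg$.

In a conformally flat wave space, $S$ has the form (\ref{S}) and $K=s+R/12$. For $Y$ orthogonal to $k$ we have $\nabla_Yk\propto k$ and $P(Y)=\frac12KY+\frac12w(Y)k$. By (\ref{gw}), the direction of $k^a\nabla_aX$ is constant on each hypersurface $u=\mbox{const}$. The vector $\hat X-\frac12KX$ is constant there modulo that direction. Evaluating these two vectors along a curve transverse to the hypersurfaces gives curves $N(u)$ and $I(u)$. They satisfy $N\cdot N=N\cdot I=0$ and, after a choice of sign for $N$, (\ref{cone}).

Conversely, take any such curves and put $q=N'\cdot X$. The last two equations in (\ref{cone}) define the function $u$ and a section of the cone. Differentiating them gives
\[
N\cdot\nabla_aX=qk_a,\qquad I\cdot\nabla_aX=(I'\cdot X)k_a .
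\]
Expand $N$ and $I$ in the frame $(\nabla_aX,X,\hat X)$. The conditions $N\cdot N=N\cdot I=0$ show that $k$ is null and that
\begin{equation}
N=qk^a\nabla_aX,\qquad I=\hat X+(I'\cdot X)\,k^a\nabla_aX+\tfrac12(I\cdot I)X .\label{NI}
\end{equation}
Differentiating (\ref{NI}) along $Y$ gives
\begin{equation}
\nabla_Y(qk)=0,\qquad P(Y)=-\tfrac12(I\cdot I)\,Y-q\,Y\big(I'\cdot X/q\big)\,k .\label{PY}
\end{equation}
Hence $\kappa=\sigma=\rho=0$, $Dq=0$ and $\delta q=-\tau q$. Also $S$ has the form (\ref{S}), with $s+R/12=-I\cdot I$.

Differentiating the first of (\ref{NI}) along $l$ gives
\[
N'=\nabla_l(qk)^a\nabla_aX-qP(l,k)X+q\hat X,\qquad P(l,k)=s/2-R/24 .
\]
Its product with $I$ is $-sq$. Therefore
\begin{equation}
s=-\frac{N'\cdot I}{N'\cdot X},\qquad \frac R{12}=\frac{N'\cdot I}{N'\cdot X}-I\cdot I .\label{R}
\end{equation}

Suppose $R$ is constant. If $N'\cdot I=0$, we have the first alternative in (\ref{alt}). If not, $N'\cdot X$ equals a nonzero constant $a$ on the hypersurface, and $N'-aI$ is orthogonal to all its points. These points span $N^\perp$, so $N'-aI$ is a multiple of $N$. Then (\ref{R}) gives $R=0$, which is the second alternative. Conversely, (\ref{alt}) and (\ref{R}) make $R$ constant and $s$ a function of $u$, so the metric is a wave space. This completes the proof. \hfill$\Box$

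\medskip
Family (B) is not contained in (A) and (O), even in Halpern's theory. Take an orthonormal basis of $\mathbb R^{4,2}$ with timelike vectors $t_1,t_2$ and spacelike vectors $e_1,\dots,e_4$, and put
\[
N=t_1+e_1\cos u+e_2\sin u,\qquad I=(t_2\cosh u+e_4\sinh u)/L .
\]
Then $R=12/L^2$. Since $I'$ is not in the span of $N$ and $N'$, the ratio $I'\cdot X/q$ varies on each hypersurface, and (\ref{PY}) gives $\Phi_{12}\ne0$ on a dense set. Any $F$ with $F_{\zeta\zeta\zeta}\ne0$ then yields a type N solution whose Ricci tensor is not that of pure radiation.

\section*{The Gyroscope}

One consequence of the theorem holds for every coupling. Wherever $S\ne0$, the eigenvalues of $\Psi$ are either all zero or equal to $(R/6,-R/12,-R/12)$. This is true in each non-Einstein family, and extends from the dense set by continuity. A Weyl tensor with any other eigenvalues forces Einstein's equations, even at the values (\ref{exc}). In Halpern's theory one can say more.

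\medskip\noindent\textbf{Corollary.} \emph{Let (\ref{yang}) and (\ref{halp}) hold in a connected open region where $R_{abcd}R^{abcd}$ nowhere takes its de~Sitter value $24/L^4$. Then the region is either Einstein throughout or conformally flat throughout.}

\medskip\noindent\emph{Proof.} Since $\xi=0$ and $R\ne0$, family (P) is absent. In families (A) and (B) we have $\Psi_2=\Phi_{11}=0$, by (\ref{alt}) and (\ref{R}) in the second case. All nonzero components of $C$ and $S$ then have negative boost weight, so $R_{abcd}R^{abcd}=24/L^4$. These families are therefore absent too. Hence $S\otimes C=0$ on a dense set, and so everywhere. The hypothesis prevents $S$ and $C$ from vanishing together. The open sets $S\ne0$ and $C\ne0$ thus partition the region, and one of them is empty. \hfill$\Box$

\medskip
This conclusion is invisible in linear theory. To first order about de~Sitter space the equation $C_{acbd}S^{cd}=0$ is empty, and any mixture of an Einstein perturbation and a conformally flat one is allowed. The exact equations exclude the mixtures, whatever the shape or motion of the source.

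Halpern's particles follow the projections of geodesics of the frame bundle. Their spin is parallel transported, and they feel a force proportional to spin times curvature, which is negligible for a laboratory gyroscope. On the Einstein branch the precession is therefore that of general relativity in the same exterior field.

On the other branch $g=\Omega^2\eta$ locally, with $\eta$ flat and $\Box_\eta\Omega=-2\Omega^3/L^2$. This is Nordstr\"om's theory \cite{EF} with a cosmological term. If the spin vector $\Sigma$ is orthogonal to the tangent $e$ of the orbit, then
\[
\nabla_e\Sigma=\partial_e\Sigma+e(\ln\Omega)\,\Sigma+\Sigma(\ln\Omega)\,e .
\]
Parallel transport thus makes $\partial_e(\Omega\Sigma)$ proportional to $e$, which is Fermi-Walker transport in $\eta$. The gyroscope undergoes exactly the Thomas precession of its orbit in flat space, while light from the guide star travels in straight lines.

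For the weak field of an isolated body, $\Omega=1-W$, where $W$ is the Newtonian potential and the cosmological term is neglected. To leading order the precession rate is $-\frac12\,{\bf v}\times\nabla W$, with no frame dragging. The geodetic rate in general relativity is $\frac32\,{\bf v}\times\nabla W$. For Gravity Probe~B the two branches therefore give the following drifts, in milliarcseconds per year. The first and last rows are from Ref.~\cite{GPB}.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Geodetic & Frame dragging\\
\hline
Einstein branch & $-6606.1$ & $-39.2$\\
Conformally flat branch & $\approx+2202$ & $0$\\
Measured & $-6601.8\pm18.3$ & $-37.2\pm7.2$\\
\hline
\end{tabular}
\end{center}
The frame-dragging entry in the first row assumes that the exterior field carries the Earth's mechanical angular momentum, which vacuum equations alone cannot establish. The geodetic entries need only the potential $W$, which satellite orbits determine. The measurement rejects the second branch, as does the deflection of light.

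Without torsion, then, Halpern's vacuum equations allow two predictions, and the one that survives experiment is Einstein's. That branch contains the singular Schwarzschild-de~Sitter solution and free gravitational waves, and on it the Yang-Mills source in (\ref{halp}) vanishes identically. His hopes of excluding singular and sourceless fields \cite{OP} must therefore rest on torsion or on the coupling to matter. We have treated neither, and we have not described how different families may join outside the dense set of the theorem.

\section*{Acknowledgments}

Several of our tools come from earlier work. The reduction to the eigenvalue problem (\ref{eig}) follows Refs.~\cite{DFS,OPZ,O1}. The functions (\ref{UF}), and the form of (\ref{ks}) on a background of constant curvature, go back to Ozsv\'ath, Robinson and R\'ozga \cite{ORR}. Kerr-Schild deformations of more general Kundt backgrounds have been used in higher-order gravity by M\'alek, Pravda and their collaborators \cite{MP}. Step~3 is a standard argument for Codazzi tensors, due to Derdzi\'nski \cite{Be}, and the cone in step~6 is Dirac's conformal space \cite{Di}. The precession in Nordstr\"om's theory is also well known.

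\section*{Note about the References}

Our account of Ref.~\cite{OPZ} follows Obukhov's reviews \cite{O1,O2}. Many individual members of the exceptional families have appeared before, and we claim no priority for them. What we put forward as new is the complete classification, the location of Halpern's theory at an exceptional coupling, and the resulting alternative for his gyroscope.

\end{document}
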